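\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Finite-rank commutators]{Finite-rank commutators in arbitrary operator ideals and geometric means of singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine all pairs $\cI,\cJ$ of two-sided ideals in $B(H)$ for which some commutator $AB-BA$ with $A\in\cI$, $B\in\cJ$ has finite rank and nonzero trace. We prove that this happens if and only if $\cI\cJ$ contains an operator whose first $n$ singular values have product at least $(n!)^{-1/2}$ for every $n$. In that case every finite-rank operator is such a commutator. No regularity of the ideals is assumed. This closes the gap between the sufficient condition and the necessary condition of Dykema, Figiel, Weiss and Wodzicki, and shows that neither of them is a characterisation. In particular, a rank-one projection can be such a commutator although $\diag\{n^{-1/2}\}\notin\cI\cJ$. The factors are built from dyadic representations in the sense of Pietsch.
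\end{abstract}

\maketitle

\section{Introduction}

Let $\cI$ and $\cJ$ be two-sided ideals in the algebra $B(H)$ of bounded operators on a separable infinite-dimensional complex Hilbert space. Either of them may be $B(H)$ itself. We write $[A,B]=AB-BA$ and
$$[\cI,\cJ]_1:=\{[A,B]:\ A\in\cI,\ B\in\cJ\}.$$
The singular values of an operator $X$ are denoted by $\mu(X)=\{\mu(k,X)\}_{k\geq0}$ (see Section \ref{prel}).

A commutator of two matrices has trace zero. C.~Pearcy and D.~Topping \cite{PT} began the study of how much of this fact survives in operator ideals. For the linear span of $[\cI,\cJ]_1$ the answer is known. By a theorem of K.~Dykema, T.~Figiel, G.~Weiss and M.~Wodzicki \cite{DFWW}, the span contains a finite-rank operator of nonzero trace exactly when $\diag\{(k+1)^{-1}\}\in\cI\cJ$. Single commutators behave differently. J.~Anderson \cite{And} showed in 1977 that a rank-one projection is a commutator of two compact operators, and his factors have singular values of order $k^{-1/4}$ (see \cite[Lemma 6.7]{LPPW}). L.~G.~Brown \cite{Br94} proved that a finite-rank commutator of operators from the Schatten classes $\mathcal L_p$ and $\mathcal L_q$ has trace zero whenever $\frac1p+\frac1q\geq\frac12$. This leads to the problem of describing all pairs of ideals with the property
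\begin{equation}\label{P}
[\cI,\cJ]_1\ \text{ contains a finite-rank operator of nonzero trace.}
\end{equation}

For general ideals the problem was studied in \cite[Section 7]{DFWW}. Set $T_0=\diag\{(k+1)^{-1/2}\}_{k\geq0}$. The arguments of Anderson and Brown, as developed there, give
\begin{equation}\label{gap}
T_0\in\cI\cJ\quad\Longrightarrow\quad\eqref{P}\quad\Longrightarrow\quad T_0\in(\cI\cJ)_a,
\end{equation}
where $(\cI\cJ)_a$ is the ideal generated by the arithmetic means of singular value sequences of operators in $\cI\cJ$ (see also \cite{AS} for the second implication). The gap between the two conditions was left open, and with it the question whether $T_0\in\cI\cJ$ is necessary. We refer to the surveys \cite{W,BPW} for the history. The related question whether Anderson's example is minimal is raised in \cite[Question 5]{LPPW}. Recently, Z.~Liu \cite{Liu} proved that every compact operator is a commutator of compact operators, and Z.~Liu and S.~Yang \cite{LY} proved that $[\mathcal L_p,\mathcal L_q]_1=\mathcal L_r$ for finite $p,q$ with $\frac1r=\frac1p+\frac1q<\frac12$. Both papers use Anderson's construction and concern ideals with $T_0\in\cI\cJ$.

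In the present paper we solve the problem for all pairs of ideals. We show in Theorem \ref{main} that \eqref{P} holds if and only if there exists $T\in\cI\cJ$ such that
\begin{equation}\label{crit}
\prod_{k=0}^{n-1}\mu(k,T)\geq\frac1{\sqrt{n!}},\quad n\geq1.
\end{equation}
Thus the answer is governed by geometric means, which also govern the spectrality of traces \cite{Kal,SZ}. Neither implication in \eqref{gap} can be reversed, even for $\cJ=B(H)$ and a principal ideal $\cI$ (see Corollary \ref{strict}). Moreover, if $[A,B]$ is a rank-one projection, then $\mu(k,A)\mu(k,B)$ can be of order $(k\log k)^{-1/2}$ for infinitely many $k$, but not of smaller order.

The necessity of \eqref{crit} follows from a trace inequality (Theorem \ref{ineq}). Brown's proof counts the monomials in two operators which commute modulo finite rank. We apply a similar quadratic count to the determinant of a multiplicative commutator, an invariant which goes back to \cite{HH,Br73,CP}.

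The main part of the paper is the proof of sufficiency. It rests on the approach of A.~Pietsch \cite{PI,PIII}, which G.~Levitina and A.~Usachev \cite{LU} extended to semifinite algebras. In that approach an ideal is replaced by a space of sequences with one entry for each dyadic scale. An operator is placed in the ideal by splitting it into pieces of geometrically growing rank, and traces are controlled by weighted partial sums over the scales. We use such partial sums for the \emph{logarithms} of singular values. Condition \eqref{crit} then says that a deficit at any scale is covered by the surplus of the earlier scales.

To move the surplus from one scale to another, we need a solution of the commutator equation in which the two factors can be modified independently. We construct one as a quotient of a pair of weighted shifts, acting in different directions on dyadic squares and perturbed by exponentially small terms. Realising operators as parts of shifts is an idea of G.-C.~Rota \cite{Rota}. Anderson's example is not used.

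The paper is organised as follows. Section \ref{prel} fixes notation and recalls standard facts. The trace inequality is proved in Section \ref{sec_ineq}. In Section \ref{sec_seq} we pass to dyadic sequences and produce the weights of the shifts. Section \ref{sec_constr} contains the construction of the factors. In Section \ref{sec_ideals} we deduce the criterion and compare it with \eqref{gap}.

\section{Preliminaries}\label{prel}

This section collects the operator theory used below. Details can be found in \cite{GK,Simon}. Sequences are indexed by the nonnegative integers, `decreasing' is meant in the wide sense, and `positive' means strictly positive.

\subsection{Singular values and ideals}

For $X\in B(H)$ we set
$$\mu(k,X)=\inf\{\|X-F\|:\ \rank F\leq k\},\quad k\geq0.$$
We have $\mu(k+l,X+Y)\leq\mu(k,X)+\mu(l,Y)$ and $\mu(k+l,XY)\leq\mu(k,X)\mu(l,Y)$. By the Calkin correspondence \cite{Calkin}, an operator $Y$ belongs to the ideal generated by $X$ if and only if there are an integer $M\geq1$ and a constant $C$ such that
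\begin{equation}\label{calkin}
\mu(Mk,Y)\leq C\mu(k,X),\quad k\geq0.
\end{equation}
The ideal $\cI\cJ$ consists of the finite sums $\sum A_iB_i$ with $A_i\in\cI$, $B_i\in\cJ$. Such a sum is the single product $(\sum A_iV_i^*)(\sum V_iB_i)$, where the $V_i$ are isometries with orthogonal ranges.

The geometric means of a nonnegative decreasing sequence $a$ are
$$G_n(a)=(a_0a_1\cdots a_{n-1})^{1/n},\quad n\geq1.$$
They decrease with $n$.

\subsection{Determinants and exterior powers}

If $X-1$ has finite rank, then $\det X$ is the determinant of the restriction of $X$ to any finite-dimensional subspace containing the range of $X-1$. It is multiplicative, invariant under similarity, and nonzero exactly when $X$ is invertible.

For invertible $X,Y$ we set $c(X,Y)=XYX^{-1}Y^{-1}=1+[X,Y]X^{-1}Y^{-1}$. Then
\begin{equation}\label{group}
\begin{split}
c(X_1X_2,Y)&=X_1c(X_2,Y)X_1^{-1}\,c(X_1,Y),\\
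c(X,Y_1Y_2)&=c(X,Y_1)\,Y_1c(X,Y_2)Y_1^{-1}.
\end{split}
\end{equation}
If $[X,Y]$ has finite rank, we write $\langle X,Y\rangle=\det c(X,Y)$. This number equals $1$ if $X-1$ or $Y-1$ has finite rank. Hence, by \eqref{group}, $\langle X,Y\rangle$ does not change when $X$ and $Y$ are replaced by invertible finite-rank perturbations.

We denote by $\Lambda_m(X)$ the norm of the $m$-th exterior power of $X$. It is submultiplicative and $\Lambda_m(X)\leq\|X\|^m$. For a matrix it is the product of the $m$ largest singular values. For invertible $X$ we set
$$\kappa_m(X)=\log\big(\Lambda_m(X)\Lambda_m(X^{-1})\big)\geq0.$$

\subsection{Dyadic representations}

We need a variant of the dyadic representations of \cite{PIII} and \cite[Section 4]{LU}. Our pieces live on squares whose sides have order $2^m$, so we keep every second dyadic scale. For a positive decreasing sequence $a$ we set
$$\Phi a=\{a_{4^{m+5}}\}_{m\geq0}.$$

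\begin{defn}
Let $x$ be a positive decreasing sequence, not necessarily tending to zero. An \emph{$x$-dyadic representation} of a bounded operator $X$ is a sequence of operators $X_l$, $l\geq0$, such that $\rank X_l\leq4^{l+4}$ and, for some constant $C$,
$$\Big\|X-\sum_{l<m}X_l\Big\|\leq Cx_m,\quad m\geq0.$$
\end{defn}

\begin{lem}\label{dyadic}
If $X$ has a $\Phi a$-dyadic representation, then $\mu(X)=O(a)$.
\end{lem}
\begin{proof}
The rank of $\sum_{l<m}X_l$ is at most $4^{m+4}$. Hence, for $4^{m+4}\leq k<4^{m+5}$ we have $\mu(k,X)\leq Ca_{4^{m+5}}\leq Ca_k$. For $k<4^4$ we have $\mu(k,X)\leq\|X\|\leq Ca_{4^5}\leq Ca_k$.
\end{proof}

\section{Trace inequality for finite-rank commutators}\label{sec_ineq}

In this section we bound the trace of a finite-rank commutator by geometric means of the singular values of its factors. We begin with a multiplicative estimate.

\begin{lem}\label{mult}
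Let $X,Y\in B(H)$ be invertible, let $r,n\geq1$ be integers and let $\rank[X,Y]\leq r$. Then, for $m=rn^2$,
$$n\,\big|\log|\langle X,Y\rangle|\big|\leq\kappa_m(X)+\kappa_m(Y).$$
\end{lem}
\begin{proof}
By \eqref{group}, the operator $Z=c(X^n,Y^n)$ is a product of $n^2$ conjugates of $c(X,Y)$. Therefore, $\det Z=\langle X,Y\rangle^{n^2}$ and $\rank(Z-1)\leq m$. Any $m$-dimensional subspace containing the range of $Z-1$ is invariant under $Z$, so $\det Z$ is an eigenvalue of the $m$-th exterior power of $Z$. The same applies to $Z^{-1}$. By submultiplicativity,
$$|\langle X,Y\rangle|^{\pm n^2}\leq\Lambda_m(Z^{\pm1})\leq\exp\big(n\kappa_m(X)+n\kappa_m(Y)\big).$$
Taking logarithms completes the proof.
\end{proof}

The next lemma is a form of the classical estimate of a resolvent by a determinant (cf. \cite[Chapter V]{GK}).

\begin{lem}\label{mean}
Let $A\in B(H)$, $m\geq1$ and $\eps=\mu(m-1,A)>0$. Set $D_A=\sum_{k<m}\log(\mu(k,A)/\eps)$. Then $A=E+K$, where $\|E\|\leq\eps$ and $K$ has finite rank. The operator $1-zA$ is invertible for all but finitely many $z$ on the circle $|z|=(2\eps)^{-1}$, and the mean value of $\kappa_m(1-zA)$ over this circle is at most $m\log3+2D_A$.
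\end{lem}
\begin{proof}
Let $A=U|A|$ be the polar decomposition. Set $K=U(|A|-\eps)_+$ and $E=A-K$. Then $\|E\|\leq\eps$, $\rank K<m$ and $\mu(k,K)=(\mu(k,A)-\eps)_+$. For $|z|<1/\eps$ we have
$$1-zA=(1-zE)(1-L(z)),\quad L(z)=z(1-zE)^{-1}K.$$
The function $d(z)=\det(1-L(z))$ is holomorphic in this disc and $d(0)=1$. Thus it has finitely many zeros on the circle, and by Jensen's formula the mean value of $\log|d|$ over the circle is nonnegative.

Fix $z$ on the circle with $d(z)\neq0$. We have $\|1-zE\|\leq\frac32$ and $\|(1-zE)^{-1}\|\leq2$. Hence $\kappa_m(1-zE)\leq m\log3$ and
$$\prod_{k}\big(1+\mu(k,L(z))\big)\leq\prod_k\big(1+\mu(k,K)/\eps\big)=e^{D_A}.$$
Write $1-L(z)=S\oplus1$, where $S$ acts on a finite-dimensional subspace. Since $\mu(k,S)\leq1+\mu(k,L(z))$, the product of any subfamily of the singular values of $S$ is at most $e^{D_A}$. The number $\Lambda_m(S\oplus1)$ is such a product (possibly empty). The number $\Lambda_m(S^{-1}\oplus1)$ is the reciprocal of such a product, so it equals the complementary product divided by $|\det S|=|d(z)|$. Consequently,
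$$\kappa_m(1-zA)\leq m\log3+2D_A-\log|d(z)|.$$
It remains to integrate over the circle.
\end{proof}

\begin{thm}\label{ineq}
Let $A,B\in B(H)$ and let $\rank[A,B]\leq r$ for an integer $r\geq1$. Then
\begin{equation}\label{eq_ineq}
|\tr[A,B]|\leq18\,rn\,G_{rn^2}\big(\mu(A)\mu(B)\big),\quad n\geq1.
\end{equation}
In particular, if $\tr[A,B]\neq0$, then $\inf_{k\geq1}\sqrt k\,G_k(\mu(A)\mu(B))>0$.
\end{thm}
\begin{proof}
Let $m=rn^2$, $\eps=\mu(m-1,A)$ and $\eta=\mu(m-1,B)$. If $\eps\eta=0$, then one of the factors has finite rank and $\tr[A,B]=0$. Otherwise, write $A=E+K$ and $B=E'+K'$ as in Lemma \ref{mean}, and set $D=D_A+D_B\geq0$. Note that
$$G_m(\mu(A)\mu(B))=\eps\eta\,e^{D/m}.$$

The difference $[A,B]-[E,E']$ is a sum of commutators with a finite-rank factor. Hence $[E,E']$ has finite rank and $\tr[E,E']=\tr[A,B]$. The function
$$\psi(z,w)=\langle1-zE,1-wE'\rangle=\det\big(1+zw[E,E'](1-zE)^{-1}(1-wE')^{-1}\big)$$
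is holomorphic and has no zeros in the bidisc $|z|<1/\eps$, $|w|<1/\eta$. So $\psi=e^h$ with $h$ holomorphic and $h(0,0)=0$, and the Taylor coefficient of $h$ at $zw$ is $\tr[A,B]$. It follows that, on the torus $|z|=(2\eps)^{-1}$, $|w|=(2\eta)^{-1}$, the Fourier coefficient of $\log|\psi|=\operatorname{Re}h$ with index $(1,1)$ equals $\tr[A,B]/(8\eps\eta)$.

At almost every point of the torus, $1-zA$ and $1-wB$ are invertible finite-rank perturbations of $1-zE$ and $1-wE'$. At such a point $\psi(z,w)=\langle1-zA,1-wB\rangle$. Since $[1-zA,1-wB]=zw[A,B]$ has rank at most $r$, Lemma \ref{mult} yields
$$\big|\log|\psi(z,w)|\big|\leq\frac1n\big(\kappa_m(1-zA)+\kappa_m(1-wB)\big).$$
Averaging over the torus and using Lemma \ref{mean}, we obtain
$$|\tr[A,B]|\leq\frac{8\eps\eta}{n}(2m\log3+2D)=16\,rn\,\eps\eta\Big(\log3+\frac Dm\Big)\leq18\,rn\,\eps\eta\,e^{D/m}.$$
This proves \eqref{eq_ineq}. For the last assertion take $n=\lceil\sqrt k\,\rceil$ and use $G_k\geq G_{rn^2}$.
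\end{proof}

\section{Dyadic sequences and geometric means}\label{sec_seq}

In this section we prepare the weights for the construction. Here and in Section \ref{sec_constr}, $a$ and $b$ are fixed positive decreasing sequences such that
\begin{equation}\label{ab}
\inf_{n\geq1}\sqrt n\,G_n(ab)>0.
\end{equation}
The letter $C$ denotes positive constants which depend only on $a$ and $b$ and may change from line to line.

\subsection{Factorisation}

We first split the critical sequence $\{2^{-m}\}$ into two regular factors, one for each of $a$ and $b$.

\begin{lem}\label{factor}
There are positive decreasing sequences $\alpha,\beta$ with $\alpha_m\beta_m=2^{-m}$ and a constant $C_0$ such that $x=C_0\Phi a$ and $y=C_0\Phi b$ satisfy
\begin{equation}\label{sums}
\sum_{l\leq m}4^l\log\frac{x_l}{\alpha_l}\geq0,\qquad\sum_{l\leq m}4^l\log\frac{y_l}{\beta_l}\geq0,\qquad m\geq0.
\end{equation}
\end{lem}
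\begin{proof}
We may assume that $a_0,b_0\leq1$. Let $\sigma_m=\sum_{l\leq m}4^l$ and define a decreasing sequence $\bar a$ by
$$\sigma_m\log\bar a_m=\sum_{l\leq m}4^l\log(\Phi a)_l.$$
Define $\bar b$ in the same way. For $4^{l+5}\leq k<4^{l+6}$ we have $a_kb_k\leq(\Phi a)_l(\Phi b)_l$. Hence, with $n=4^{m+6}$, so that $n-4^5=3\cdot4^5\sigma_m$,
$$(n-4^5)\log(\bar a_m\bar b_m)\geq\sum_{4^5\leq k<n}\log(a_kb_k)\geq n\log G_n(ab)\geq-n(m\log2+C).$$
Since $n/(n-4^5)=1+O(4^{-m})$, there is $c>0$ with $\bar a_m\bar b_m\geq c2^{-m}$ for all $m$. Set
$$\alpha_m=\inf_{k\geq m}2^{k-m}\bar a_k,\qquad\beta_m=2^{-m}/\alpha_m.$$
For $k\geq m$ we have $2^k\bar a_k\geq c/\bar b_k\geq c/\bar b_m$. Thus $0<\alpha_m\leq\bar a_m$ and $\beta_m\leq\bar b_m/c$. The sequence $\{2^m\alpha_m\}$ increases, so $\beta$ decreases. Also $\alpha_m=\min\{\bar a_m,2\alpha_{m+1}\}\geq\alpha_{m+1}$. As both sequences decrease and their product is $2^{-m}$, we have
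\begin{equation}\label{regular}
\alpha_m\leq\alpha_l\leq2^{m-l}\alpha_m,\qquad\beta_m\leq\beta_l\leq2^{m-l}\beta_m,\qquad l\leq m.
\end{equation}
Since $\sum_{l\leq m}4^l(m-l)\leq\sigma_m$, it follows that
$$\sum_{l\leq m}4^l\log\alpha_l\leq\sigma_m\log(2\bar a_m),\qquad\sum_{l\leq m}4^l\log\beta_l\leq\sigma_m\log(2\bar b_m/c).$$
This gives \eqref{sums} with $C_0=\max\{2,2/c\}$.
\end{proof}

\subsection{Redistribution between the scales}

We fix $\alpha,\beta,x,y$ as in Lemma \ref{factor}. The number $x_m$ may be much smaller than $\alpha_m$. The next lemma shows that the progression $\{\alpha_m^i\}_i$ can still be imitated by a sequence whose ratios are mostly $O(x_m)$, with occasional larger ratios $O(x_l)$, $l<m$. Assertion (iii) ensures that no scale $l$ is used too often.

\begin{lem}\label{weights}
We have $x_m\geq e^{-C(m+1)}$ for all $m$. Furthermore, for every $m\geq0$ there are positive numbers $p_m(i)$, $0\leq i\leq3\cdot2^m$, and labels $\ell_m(i)\in\{0,\dots,m\}$, $0\leq i<3\cdot2^m$, such that
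\begin{enumerate}
\item[(i)] $e^{-C2^m}\alpha_m^i\leq p_m(i)\leq e^{C2^m}\alpha_m^i$;
\item[(ii)] $p_m(i+1)/p_m(i)\leq Cx_{\ell_m(i)}$;
\item[(iii)] $\sum_{m\geq l}2^m\,\#\{i:\ell_m(i)=l\}\leq6\cdot4^l$ for every $l\geq0$.
\end{enumerate}
The same holds for $y,\beta$ in place of $x,\alpha$, with numbers $q_m(j)$ and their own labels.
\end{lem}
\begin{proof}
Let $\theta_l=\log(x_l/\alpha_l)$ and let $\theta_l^+,\theta_l^-\geq0$ be its positive and negative parts. By \eqref{regular} we have $\theta_l^+\leq C(l+1)$, and by \eqref{sums} we have $4^m\theta_m^-\leq\sum_{l<m}4^l\theta_l^+$. Thus $|\theta_m|\leq C(m+1)$, which proves the first assertion.

Starting from the origin, place consecutive half-open intervals $U_0,U_1,\dots$ of lengths $|U_l|=4^l\theta_l^+$ on the half-line. Starting again from the origin, place consecutive half-open intervals $V_0,V_1,\dots$ of lengths $|V_m|=4^m\theta_m^-$. One of $U_m,V_m$ is empty, so \eqref{sums} implies that
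\begin{equation}\label{cover}
V_m\subset\bigcup_{l<m}U_l.
\end{equation}
For $l<m$ we set
$$n_{lm}=\Big\lfloor\frac{3\,|U_l\cap V_m|}{2^m\theta_l}\Big\rfloor\ \text{ if }\theta_l>0,\qquad n_{lm}=0\ \text{ otherwise}.$$
Then $\sum_{m>l}2^mn_{lm}\leq3\cdot4^l$. In particular, $\sum_{l<m}n_{lm}<2^m$, and the integer $n_{mm}=3\cdot2^m-\sum_{l<m}n_{lm}$ is positive. For each $m$ form a list of $3\cdot2^m$ labels in which $l$ occurs $n_{lm}$ times. Assertion (iii) holds for any ordering of these lists.

Fix $m$ and set $g_l=\log(x_l/\alpha_m)$, $l\leq m$. By \eqref{regular}, $g_l\geq\theta_l$ and $|g_l|\leq C(m+1)$. Using \eqref{cover}, we obtain
$$\sum_{l\leq m}n_{lm}g_l\geq\frac{3|V_m|}{2^m}-\sum_{l<m}\theta_l^+-3\cdot2^m\theta_m^-=-\sum_{l<m}\theta_l^+\geq-C(m+1)^2.$$
Therefore, the average $\bar g$ of the numbers $g_l$ over the list satisfies $\bar g\geq-C$.

A finite family of real numbers with sum zero can be ordered so that no partial sum exceeds the largest term in modulus. Indeed, one takes a nonpositive term next if the current sum is nonnegative, and a positive term otherwise (this is the one-dimensional Steinitz lemma). Apply this to the numbers $g_l-\bar g$, with $l$ running through the list, and let $\ell_m(0),\ell_m(1),\dots$ be the resulting order. Set
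$$p_m(i)=\alpha_m^i\exp\sum_{k<i}\big(g_{\ell_m(k)}-\bar g\big).$$
The exponent is at most $C(m+1)$ in modulus, which gives (i). Finally, $p_m(i+1)/p_m(i)=e^{-\bar g}x_{\ell_m(i)}$, which gives (ii).
\end{proof}

\section{Construction of commutators}\label{sec_constr}

In this section we first solve the commutator equation on a vector space without topology. We then use the weights of Lemma \ref{weights} to transfer the solution to a Hilbert space.

\subsection{An algebraic solution}

Let $\cV$ be the complex vector space with basis $\{e^-_{i,j}\}_{i,j\geq0}$. A vector with a negative index is understood to be zero. We introduce a second basis $\{e^+_{i,j}\}_{i,j\geq0}$ by the formulas
\begin{equation}\label{bases}
e^+_{i,j}=\sum_{k=0}^{\min\{i,j\}}\frac1{k!}\,e^-_{i-k,j-k},\qquad e^-_{i,j}=\sum_{k=0}^{\min\{i,j\}}\frac{(-1)^k}{k!}\,e^+_{i-k,j-k}.
\end{equation}
They are mutually inverse because $e^te^{-t}=1$. If $i=0$ or $j=0$, the two vectors coincide and we omit the sign. Define linear maps $A_0,B_0$ on $\cV$ by
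\begin{equation}\label{shifts}
A_0e^+_{i,j}=e^+_{i+1,j},\qquad B_0e^-_{i,j}=e^-_{i,j+1}.
\end{equation}

\begin{lem}\label{algebra}
We have
\begin{equation}\label{corr}
A_0e^-_{i,j}=e^-_{i+1,j}+\frac{(-1)^i}{(i+1)!}\,e_{0,j-i-1},\qquad B_0e^+_{i,j}=e^+_{i,j+1}-\frac1{(j+1)!}\,e_{i-j-1,0}.
\end{equation}
Moreover, $[A_0,B_0]\xi=v(\xi)e_{0,0}$ for $\xi\in\cV$, where the linear functional $v$ satisfies $v(e^\pm_{i,j})=0$ for $i\neq j$ and $v(e^\pm_{j,j})=(\pm1)^j/(j+1)!$.
\end{lem}
\begin{proof}
Apply $A_0$ to the second formula in \eqref{bases}. The result is the expansion of $e^-_{i+1,j}$ without the term $k=i+1$, and this term occurs in the expansion only if $j>i$. This proves the first formula in \eqref{corr}. The second is obtained in the same way.

By \eqref{shifts} and \eqref{corr}, for $i\neq j$ both $A_0B_0e^+_{i,j}$ and $B_0A_0e^+_{i,j}$ are equal to
$$e^+_{i+1,j+1}-\frac1{(j+1)!}\,e_{i-j,0}.$$
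For $i=j$ the second summand is present in $B_0A_0e^+_{j,j}$ and absent from $A_0B_0e^+_{j,j}$. This gives the formula for $[A_0,B_0]$ and the values $v(e^+_{i,j})$. Likewise, for $i\neq j$ both $A_0B_0e^-_{i,j}$ and $B_0A_0e^-_{i,j}$ are equal to $e^-_{i+1,j+1}+\frac{(-1)^i}{(i+1)!}e_{0,j-i}$, while for $i=j$ the second summand is present only in $A_0B_0e^-_{j,j}$. This gives the values $v(e^-_{i,j})$.
\end{proof}

\subsection{Weighted shifts on dyadic squares}

Whenever a scale $m$ is given, we write $N=2^m$, so that $\alpha_m\beta_m=1/N$. Let
$$\Gamma_m=\{(m,\pm,i,j):\ 0\leq i,j\leq3N\},\qquad\Gamma=\bigcup_{m\geq0}\Gamma_m.$$
Note that $\#\Gamma_m\leq32\cdot4^m$. Let $\{\delta_\gamma\}$ be the standard basis of $\ell_2(\Gamma)$ and let $c_{00}(\Gamma)$ be its linear span.

Let $R\geq1$ be a parameter to be chosen later. The constants $C$ do not depend on $R$. We set $h_m(i,j)=\dist(\max\{i,j\},[N,2N])$ and
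$$w^+_m(i,j)=p_m(i)q_m(j)R^{\,i+h_m(i,j)},\qquad w^-_m(i,j)=p_m(i)q_m(j)R^{\,j+h_m(i,j)}.$$
Define a linear surjection $Q:c_{00}(\Gamma)\to\cV$ and a seminorm $\nu$ on $\cV$ by
$$Q\delta_{(m,\pm,i,j)}=\frac{e^\pm_{i,j}}{w^\pm_m(i,j)},\qquad\nu(\xi)=\inf\{\|f\|_1:\ f\in c_{00}(\Gamma),\ Qf=\xi\}.$$
A vector can thus be represented at many scales and in either basis. The next lemma uses the scale and the basis with the smaller power of $R$.

\begin{lem}\label{cost}
For $m\geq0$ and $0\leq i,j\leq4N$ we have
$$\nu(e^\pm_{i,j})\leq e^{CN}R^{1+\min\{i,j\}}\alpha_m^i\beta_m^j.$$
\end{lem}
\begin{proof}
Suppose first that the sign is $+$ and $i\leq j$, or that the sign is $-$ and $j\leq i$. Let $s=\max\{i,j,1\}$ and choose $l$ with $2^l\leq s<2^{l+1}$. Then $l\leq m+2$, $(l,\pm,i,j)\in\Gamma_l$ and $h_l(i,j)\leq1$. By Lemma \ref{weights}(i),
$$\nu(e^\pm_{i,j})\leq w_l^\pm(i,j)\leq e^{CN}R^{1+\min\{i,j\}}\alpha_l^i\beta_l^j.$$
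If $l\geq m$, then $\alpha_l^i\beta_l^j\leq\alpha_m^i\beta_m^j$. If $l<m$, then $2(m-l)\leq2^{m-l}$, and so
$$\frac{\alpha_l^i\beta_l^j}{\alpha_m^i\beta_m^j}\leq\Big(\frac{\alpha_l\beta_l}{\alpha_m\beta_m}\Big)^s\leq2^{(m-l)2^{l+1}}\leq2^N.$$
This proves the estimate in the first case.

Otherwise, expand $e^\pm_{i,j}$ by \eqref{bases}. Every vector $e^\mp_{i-k,j-k}$ in the expansion falls under the first case. Since $(\alpha_m\beta_m)^{-k}=N^k$, we obtain
$$\nu(e^\pm_{i,j})\leq e^{CN}R^{1+\min\{i,j\}}\alpha_m^i\beta_m^j\sum_{k\geq0}\frac{N^k}{k!},$$
and the last sum equals $e^N$.
\end{proof}

For $\gamma=(m,\pm,i,j)$ we define the weighted shifts
$$S_A\delta_\gamma=\frac{w_m^\pm(i+1,j)}{w_m^\pm(i,j)}\,\delta_{(m,\pm,i+1,j)},\qquad S_B\delta_\gamma=\frac{w_m^\pm(i,j+1)}{w_m^\pm(i,j)}\,\delta_{(m,\pm,i,j+1)},$$
with the convention that $S_A\delta_\gamma=0$ if $i=3N$ and $S_B\delta_\gamma=0$ if $j=3N$. They lift $A_0$ and $B_0$ up to the errors
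$$\rho_A(\gamma)=A_0Q\delta_\gamma-QS_A\delta_\gamma,\qquad\rho_B(\gamma)=B_0Q\delta_\gamma-QS_B\delta_\gamma.$$

\begin{lem}\label{errors}
If $R$ is large enough, then for all $m\geq0$ and $\gamma\in\Gamma_m$ each of the numbers $\nu(\rho_A(\gamma))$, $\nu(\rho_B(\gamma))$ and $|v(Q\delta_\gamma)|$ is at most $R^2e^{-N}$.
\end{lem}
\begin{proof}
It suffices to bound these numbers by $e^{CN}R^{2-N}$ and then to take $R\geq e^{C+1}$. Let $\gamma=(m,\pm,i,j)$ and let $\varphi$ be the exponent of $R$ in $w=w^\pm_m(i,j)$. By Lemma \ref{weights}(i),
$$w\geq e^{-CN}\alpha_m^i\beta_m^jR^\varphi.$$
By \eqref{shifts} and \eqref{corr}, the vector $\rho_A(\gamma)$ vanishes except in the following two cases.

Suppose that $i=3N$. Then $j\leq i$ and $\rho_A(\gamma)=e^\pm_{i+1,j}/w$. Here $h_m(i,j)=N$, so $\varphi\geq\min\{i,j\}+N$. Lemma \ref{cost} gives
$$\nu(\rho_A(\gamma))\leq e^{CN}\alpha_mR^{2-N}.$$

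Suppose that the sign is $-$ and $j>i$. Then $\rho_A(\gamma)=(-1)^ie_{0,j-i-1}/((i+1)!\,w)$. Here $\varphi=j+\dist(j,[N,2N])\geq N$. Lemma \ref{cost} gives
$$\nu(\rho_A(\gamma))\leq\frac{e^{CN}R^{1-N}\beta_m^{j-i-1}}{(i+1)!\,\alpha_m^i\beta_m^j}=e^{CN}\alpha_mR^{1-N}\frac{N^{i+1}}{(i+1)!}.$$
Since $\alpha_m\leq\alpha_0$ and $N^k/k!\leq e^N$, both bounds have the required form.

The estimate of $\rho_B(\gamma)$ is the same, with the roles of $(i,\alpha,-)$ and $(j,\beta,+)$ interchanged. Finally, $v(Q\delta_\gamma)=0$ unless $i=j$. If $i=j$, then again $\varphi=j+\dist(j,[N,2N])\geq N$, and
$$|v(Q\delta_\gamma)|\leq e^{CN}R^{-N}\frac{N^j}{(j+1)!}\leq e^{(C+1)N}R^{-N}.$$
This completes the proof.
\end{proof}

From now on $R$ is fixed as in Lemma \ref{errors}.

\begin{lem}\label{lift}
There are bounded operators $\tilde A,\tilde B$ on $\ell_2(\Gamma)$ which leave $c_{00}(\Gamma)$ invariant, such that $\mu(\tilde A)=O(a)$, $\mu(\tilde B)=O(b)$ and
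$$Q\tilde A=A_0Q,\qquad Q\tilde B=B_0Q\qquad\text{on }c_{00}(\Gamma).$$
\end{lem}
\begin{proof}
We construct $\tilde A$; the construction of $\tilde B$ is identical. For $\gamma\in\Gamma_m$ choose, by Lemma \ref{errors}, a vector $f_\gamma\in c_{00}(\Gamma)$ with $Qf_\gamma=\rho_A(\gamma)$ and $\|f_\gamma\|_2\leq\|f_\gamma\|_1\leq2R^2e^{-2^m}$. Set $E\delta_\gamma=f_\gamma$ and $\tilde A=S_A+E$. Then $\tilde A$ leaves $c_{00}(\Gamma)$ invariant and $Q\tilde A=A_0Q$. By Lemma \ref{dyadic}, it remains to show that $\tilde A$ is bounded and has an $x$-dyadic representation.

Let $E_l$ agree with $E$ on the vectors $\delta_\gamma$, $\gamma\in\Gamma_l$, and vanish on the other basis vectors. Then $\rank E_l\leq32\cdot4^l$. Since $x_m\geq e^{-C(m+1)}$, we have
$$\Big\|E-\sum_{l<m}E_l\Big\|\leq64R^2\sum_{l\geq m}4^le^{-2^l}=O(x_m),\quad m\geq0.$$

Assign the label $\ell_m(i)$ to each $\gamma=(m,\pm,i,j)$ with $i<3\cdot2^m$. When $i$ increases by one, the exponent of $R$ in $w_m^\pm(i,j)$ increases by at most two. So, by Lemma \ref{weights}(ii), $\|S_A\delta_\gamma\|\leq CR^2x_l$ if $\gamma$ has label $l$. Let $S_l$ agree with $S_A$ on the basis vectors with label $l$ and vanish on the others. The vectors $S_A\delta_\gamma$ are mutually orthogonal and $x$ decreases. Hence
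$$\Big\|S_A-\sum_{l<m}S_l\Big\|\leq CR^2x_m,\quad m\geq0.$$
By Lemma \ref{weights}(iii),
$$\rank S_l\leq\sum_{m\geq l}2(3\cdot2^m+1)\,\#\{i:\ell_m(i)=l\}\leq48\cdot4^l.$$
Thus $\rank(S_l+E_l)\leq80\cdot4^l\leq4^{l+4}$. The two norm estimates with $m=0$ show that $\tilde A$ is bounded, and $\{S_l+E_l\}_{l\geq0}$ is the required representation.
\end{proof}

\subsection{Passing to the quotient}

We can now describe exactly which bounds on singular values are compatible with a rank-one projection being the commutator.

\begin{thm}\label{seq}
Let $a,b$ be positive decreasing sequences and let $P\in B(H)$ be a rank-one orthogonal projection. There exist $A,B\in B(H)$ with
$$[A,B]=P,\qquad\mu(A)=O(a),\qquad\mu(B)=O(b)$$
if and only if $\inf_{n\geq1}\sqrt n\,G_n(ab)>0$.
\end{thm}
\begin{proof}
The necessity follows from Theorem \ref{ineq}. Conversely, assume \eqref{ab} and let $\tilde A,\tilde B$ be as in Lemma \ref{lift}. Let $\cN$ be the closure of $\ker Q$ in $\ell_2(\Gamma)$. Both operators leave $\ker Q$ invariant, and therefore they induce operators $A,B$ on the Hilbert space $H_1=\ell_2(\Gamma)/\cN$. These are unitarily equivalent to the compressions of $\tilde A,\tilde B$ to $\cN^\perp$. Hence $\mu(A)=O(a)$ and $\mu(B)=O(b)$.

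By Lemma \ref{errors}, the family $\{v(Q\delta_\gamma)\}_{\gamma\in\Gamma}$ is square summable. So $v\circ Q$ extends to a bounded functional $\tilde v$ on $\ell_2(\Gamma)$, and $\tilde v$ vanishes on $\cN$. Choose $u\in c_{00}(\Gamma)$ with $Qu=e_{0,0}$. Then $\tilde v(u)=1$; in particular, $u\notin\cN$. By Lemmas \ref{algebra} and \ref{lift},
$$[\tilde A,\tilde B]f-\tilde v(f)u\in\ker Q,\quad f\in c_{00}(\Gamma).$$
By continuity, $[A,B](f+\cN)=\tilde v(f)(u+\cN)$ for all $f\in\ell_2(\Gamma)$. Thus $[A,B]$ is an idempotent of rank one. Its trace is $1$, so the separable space $H_1$ is infinite-dimensional. Consequently, there is a bounded invertible operator from $H_1$ onto $H$ which conjugates $[A,B]$ to $P$. This conjugation changes the singular values of $A$ and $B$ by bounded factors only.
\end{proof}

\begin{rem}
Take $a_k=b_k=(k+1)^{-1/4}$ and form the direct sum of $r$ copies of the resulting pair. Its commutator has rank and trace $r$, and $G_{rn^2}(\mu(A)\mu(B))=O(1/n)$ uniformly in $r$. Hence \eqref{eq_ineq} is sharp, up to an absolute constant, for all $r$ and $n$.
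\end{rem}

\section{Finite-rank commutators in operator ideals}\label{sec_ideals}

In this section we translate Theorems \ref{ineq} and \ref{seq} into the language of ideals. We then show that the resulting criterion lies strictly between the two conditions in \eqref{gap}.

\subsection{The criterion}

\begin{thm}\label{main}
Let $\cI,\cJ$ be two-sided ideals in $B(H)$. The following are equivalent.
\begin{enumerate}
\item[(i)] The set $[\cI,\cJ]_1$ contains a finite-rank operator of nonzero trace.
\item[(ii)] The set $[\cI,\cJ]_1$ contains every finite-rank operator.
\item[(iii)] There is $T\in\cI\cJ$ such that $\prod_{k<n}\mu(k,T)\geq(n!)^{-1/2}$ for all $n\geq1$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (ii) implies (i). Recall that $n^{-1/2}\leq(n!)^{-1/(2n)}\leq(e/n)^{1/2}$.

Let $A\in\cI$ and $B\in\cJ$ be such that $[A,B]$ has finite rank and nonzero trace. By \eqref{calkin}, the operator $\diag\mu(A)\cdot\diag\mu(B)$ belongs to $\cI\cJ$. By Theorem \ref{ineq}, a scalar multiple of it satisfies (iii).

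Assume (iii). Write $T=A'B'$ with $A'\in\cI$, $B'\in\cJ$, and set $a=\mu(A')$, $b=\mu(B')$. Since $a_kb_k\geq\mu(2k,T)>0$, we have
$$G_n(ab)\geq G_{2n}(\mu(T))\geq(2n)^{-1/2}.$$
By Theorem \ref{seq} and \eqref{calkin}, there are $A\in\cI$ and $B\in\cJ$ with $[A,B]=P$. Every finite-rank operator is unitarily equivalent to an operator $F\otimes P$ on $\C^d\otimes H$, where $F$ is a matrix, and
$$F\otimes P=[F\otimes A,1\otimes B].$$
We have $\mu(dk,F\otimes A)\leq\|F\|\mu(k,A)$ and $\mu(dk,1\otimes B)\leq\mu(k,B)$. So these factors, transferred to $H$, belong to $\cI$ and $\cJ$. This proves (ii).
\end{proof}

\begin{rem}
If $\cI,\cJ$ are nonzero and (iii) fails, then the finite-rank operators in $[\cI,\cJ]_1$ are exactly those of trace zero, because every traceless matrix is a commutator. Thus Theorem \ref{main} determines the finite-rank part of $[\cI,\cJ]_1$ in all cases.

An ideal is called geometrically stable if it contains $\diag\{G_n(\mu(T))\}_{n\geq1}$ whenever it contains $T$. Every quasi-Banach ideal has this property \cite[Proposition 3.2]{Kal}. If $\cI\cJ$ is geometrically stable, then (iii) reduces to $T_0\in\cI\cJ$.
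\end{rem}

\subsection{Individual singular values}

\begin{cor}\label{point}
Let $[A,B]$ have finite rank and nonzero trace.
\begin{enumerate}
\item[(i)] There is $c>0$ such that $\mu(k,A)\mu(k,B)\geq c(k\log k)^{-1/2}$ for all $k\geq2$.
\item[(ii)] If $\mu(k,A)\mu(k,B)=O(k^{-1/2})$, then there is $c>0$ such that $\mu(k,A)\mu(k,B)\geq ck^{-1/2}$ for all $k\geq1$.
\end{enumerate}
\end{cor}
\begin{proof}
We may assume that $\|A\|=\|B\|=1$. Let $z=\mu(A)\mu(B)$. By Theorem \ref{ineq}, $G_n(z)\geq c_0n^{-1/2}$ for some $c_0>0$. With $L=\lceil\log k\rceil+1$ we obtain
$$c_0(kL)^{-1/2}\leq G_{kL}(z)\leq z_k^{1-1/L}.$$
Since $(c_0(kL)^{-1/2})^{1/(L-1)}$ is bounded away from zero, (i) follows. In case (ii) we have $G_k(z)=O(k^{-1/2})$, and the assertion follows from $G_{2k}(z)^2\leq G_k(z)z_k$.
\end{proof}

By (ii), Anderson's example is minimal in the following sense: if $[A,B]=P$ and both factors lie in the ideal generated by $\diag\{(k+1)^{-1/4}\}$, then each of them generates this ideal. The first example below shows that there are nevertheless solutions for which neither $A$ nor $B$ generates an ideal containing this one. It also shows that the logarithm in (i) cannot be replaced by a function of slower growth.

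\begin{cor}\label{strict}
Neither implication in \eqref{gap} can be reversed. More precisely:
\begin{enumerate}
\item[(i)] There are a compact operator $A$ and a bounded operator $B$ with $[A,B]=P$ and $\liminf_k\sqrt{k\log k}\,\mu(k,A)<\infty$. In particular, the ideal generated by $A$ does not contain $T_0$. There is also a principal ideal $\cI$ with $P\in[\cI,\cI]_1$ and $T_0\notin\cI^2$.
\item[(ii)] There is a principal ideal $\cI$ such that $T_0\in\cI_a$, while every finite-rank operator in $[\cI,B(H)]_1$ has trace zero.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Given integers $3=k_1<k_2<\cdots$, set $t_j=(k_j\log k_j)^{-1/2}$ and
$$z_k=(k+1)^{-1/4}\ \text{ for }k<3,\qquad z_k=\min\{(k+1)^{-1/4},t_j\}\ \text{ for }k_j\leq k<k_{j+1}.$$
The sequence $z$ decreases to zero. We choose the $k_j$ inductively so that $G_{k_j}(z)\geq k_j^{-1/4}$. This holds for $j=1$. It can be arranged at each later step, because $n^{1/4}G_n\to e^{1/4}$ for any positive sequence which differs from $\{(k+1)^{-1/4}\}$ in finitely many places.

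We claim that $G_n(z)\geq n^{-1/2}$ for all $n$. This is clear for $n\leq3$. Let $k_j<n\leq k_{j+1}$. If $n^{-1/4}\leq t_j$, then $G_n(z)\geq z_{n-1}=n^{-1/4}$. Otherwise, $z_k=t_j$ for $k_j\leq k<n$. Set $s=(k_j\log k_j)/n$. Since $t_j\leq k_j^{-1/2}$, we obtain
$$\sqrt n\,G_n(z)\geq\sqrt n\,t_j\big(k_j^{-1/4}/t_j\big)^{k_j/n}\geq s^{-1/2}e^{s/4}\geq1,$$
as claimed.

Now apply Theorem \ref{seq} with $a=z$, $b=1$, and then with $a=b=z^{1/2}$. In the second case let $\cI$ be generated by $\diag z^{1/2}$, so that $\cI^2$ is generated by $\diag z$. Since $z_{k_j}\leq(k_j\log k_j)^{-1/2}$, \eqref{calkin} shows that $T_0$ is not in the ideal generated by $\diag z$. This proves (i).

(ii) Let $k_j=2^{2^j}$, $j\geq0$. Set $z_0=z_1=1$ and $z_k=k_j^{-2/3}$ for $k_j\leq k<k_{j+1}$, and let $\cI$ be generated by $\diag z$. For $k_j\leq n<k_{j+1}$, the sum $z_0+\dots+z_{n-1}$ is at least $k_jz_{k_j-1}\geq k_j^{2/3}$, and it is also at least $nk_j^{-2/3}$. So it is at least the geometric mean $\sqrt n$ of these two bounds. Thus $T_0\in\cI_a$.

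On the other hand, for every $A\in\cI$ there is an integer $M$ such that $\mu(Mk_j,A)=O(k_j^{-2/3})$. By Corollary \ref{point}(i), no commutator of $A$ with a bounded operator has finite rank and nonzero trace.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} J. Anderson, \emph{Commutators of compact operators}, J. Reine Angew. Math. \textbf{291} (1977), 128--132.

\bibitem{AS} O. Angel and G. Schechtman, \emph{The Hilbert Schmidt version of the commutator theorem for zero trace matrices}, arXiv:1503.07980.

\bibitem{BPW} D. Belti\c t\u a, S. Patnaik and G. Weiss, \emph{$B(H)$-commutators: a historical survey II and recent advances on commutators of compact operators}, arXiv:1303.4844.

\bibitem{Br73} L. G. Brown, \emph{The determinant invariant for operators with trace class self commutators}, Lecture Notes in Math. \textbf{345}, Springer, 1973, 210--228.

\bibitem{Br94} L. G. Brown, \emph{Traces of commutators of Schatten--von Neumann class operators}, J. Reine Angew. Math. \textbf{451} (1994), 171--174.

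\bibitem{Calkin} J. W. Calkin, \emph{Two-sided ideals and congruences in the ring of bounded operators in Hilbert space}, Ann. of Math. \textbf{42} (1941), 839--873.

\bibitem{CP} R. W. Carey and J. D. Pincus, \emph{An exponential formula for determining functions}, Indiana Univ. Math. J. \textbf{23} (1974), 1031--1042.

\bibitem{DFWW} K. Dykema, T. Figiel, G. Weiss and M. Wodzicki, \emph{Commutator structure of operator ideals}, Adv. Math. \textbf{185} (2004), 1--79.

\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., 1969.

\bibitem{HH} J. W. Helton and R. E. Howe, \emph{Integral operators: commutators, traces, index and homology}, Lecture Notes in Math. \textbf{345}, Springer, 1973, 141--209.

\bibitem{Kal} N. J. Kalton, \emph{Spectral characterization of sums of commutators I}, J. Reine Angew. Math. \textbf{504} (1998), 115--125.

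\bibitem{LU} G. Levitina and A. Usachev, \emph{Pietsch correspondence for symmetric functionals on Calkin operator spaces associated with semifinite von Neumann algebras}, arXiv preprint, March 2020.

\bibitem{Liu} Z. Liu, \emph{Every compact operator is a commutator of compact operators}, arXiv:2609.20672.

\bibitem{LY} Z. Liu and S. Yang, \emph{Single commutators in Schatten ideals}, arXiv:2610.27024.

\bibitem{LPPW} J. Loreaux, S. Patnaik, S. Petrovic and G. Weiss, \emph{On commutators of compact operators via block tridiagonalization: generalizations and limitations of Anderson's approach}, arXiv:2203.11995.

\bibitem{PT} C. Pearcy and D. Topping, \emph{On commutators in ideals of compact operators}, Michigan Math. J. \textbf{18} (1971), 247--252.

\bibitem{PI} A. Pietsch, \emph{Traces on operator ideals and related linear forms on sequence ideals (part I)}, Indag. Math. \textbf{25} (2014), 341--365.

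\bibitem{PIII} A. Pietsch, \emph{Traces on operator ideals and related linear forms on sequence ideals (part III)}, J. Math. Anal. Appl. \textbf{421} (2015), 971--981.

\bibitem{Rota} G.-C. Rota, \emph{On models for linear operators}, Comm. Pure Appl. Math. \textbf{13} (1960), 469--472.

\bibitem{Simon} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{SZ} F. Sukochev and D. Zanin, \emph{Which traces are spectral?}, Adv. Math. \textbf{252} (2014), 406--428.

\bibitem{W} G. Weiss, \emph{$B(H)$-commutators: a historical survey}, Oper. Theory Adv. Appl. \textbf{153}, Birkh\"auser, 2005, 307--320.

\end{thebibliography}

\end{document}
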